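\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\title{On inertial range scaling and the approach to equilibrium in passive scalar turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a passive scalar becomes Gaussian at scales above a Gaussian pumping of zero charge. In the Kraichnan model, for every dimension $d\geq2$ and every roughness $\xi=2-\gamma\in(0,2)$, the fourth cumulant of the coarse-grained field decays with exponent $\min\{3\gamma,\,2\beta,\,d-\gamma+\zeta_4\}$. Here $\beta$ is explicit and $\zeta_4$ is the fourth order inertial range exponent. The last entry is the exponent of the large scale zero mode, which was thought to require non-Gaussian pumping. It is the smallest of the three whenever $d=2$ and $\xi<1$. The exponent $2\gamma$ predicted earlier for $2\gamma<d$ does not occur. The proof is non-perturbative.
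\end{abstract}
\maketitle

A tracer stirred by a turbulent flow is one of the few systems far from equilibrium whose scaling laws can be derived from the equations of motion. Much of what is known comes from Kraichnan's model \cite{Kr68}, in which the velocity is Gaussian and white in time. Below the pumping scale, structure functions are governed by zero modes of the Hopf operators and scale anomalously \cite{GaKu95,ChFaKoLe95,FaGaVe01}. Bernard, Gaw\c{e}dzki and Kupiainen \cite{BeGaKu98} showed that these modes are conserved in the mean by the Lagrangian dynamics, and that each has a partner decaying at infinity. Rigorous work has provided the construction of the model \cite{LeRa02}, upper bounds on its correlation functions \cite{Ha03} and the sharp second order regularity of the scalar \cite{GaGrMa24,DrGaPa25}.

Less is known about scales $\ell$ larger than the pumping scale $L$. If the covariance of the pumping has zero integral, or zero \emph{charge}, the spectrum there is that of thermal equilibrium. Falkovich and Fouxon \cite{FaFo05} found that higher correlations nevertheless have power law tails, which they traced to the quadrupolar zero mode of a particle pair. For $2\gamma<d$ they predicted that the fourth cumulant of the coarse-grained field decays as $(L/\ell)^{2\gamma}$. Simulations with a Navier--Stokes velocity gave a compatible slope \cite{CeSe05}. It was also argued in \cite{FaFo05} that the decaying partners of the inertial range modes enter higher correlations only if the pumping is non-Gaussian. Mazzino and Muratore-Ginanneschi \cite{MaMG09} computed the exponents of these large scale zero modes to first order in $\xi$. They observed one numerically, using a non-Gaussian forcing shaped to excite it.

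Here we find the decay exponent of the fourth cumulant for Gaussian pumping, at all values of $d$ and $\xi$. The exponent studied in \cite{MaMG09} is one of three that compete, and it prevails in two dimensions for $\xi<1$.

We consider, in the Stratonovich sense, the equation
\begin{equation}
\dr_t\theta+v\cdot\dr\theta-\frac{\kappa}{2}\dr^2\theta=f
\label{model}
\end{equation}
in $\mathbb{R}^d$, $d\geq2$. The fields $v$ and $f$ are independent, centred, Gaussian and white in time. Their spatial covariances are
\begin{equation}
D(x)=D_0\int\frac{d^dq}{(2\pi)^d}\,\frac{e^{iq\cdot x}\,(1-\hat q\otimes\hat q)}{(q^2+m^2)^{(d+\xi)/2}},
\qquad
\chi(x)=-L^{-d-\gamma}(\dr^2\psi)(x/L),
\label{cov}
\end{equation}
with $0<\xi<2$, $\gamma=2-\xi$ and $0<m\leq1$. The tensor $\Lambda:=D(0)-D$ is isotropic and divergence free, and is smooth and positive definite away from the origin. We write $\Lambda_\parallel,\Lambda_\perp$ for its components and choose $D_0$ so that
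\[
\Lambda(h)=\Lambda_0(h)+O(m^\gamma|h|^2),\qquad
\Lambda_0(h)=|h|^\xi\Big[1+\frac{\xi}{d-1}(1-\hat h\otimes\hat h)\Big].
\]
At infinity $D=O(m^{-\xi}|mx|^{-d})$. Both estimates may be differentiated.

The function $\psi\neq0$ is smooth, radial, positive definite and supported in the unit ball. This describes a general smooth isotropic pumping of finite range and zero charge. We also assume $\psi\geq0$, which serves only to keep the moments \eq{mu} below from vanishing.

Fix a real window $\varphi\in C_c^\infty$, $\varphi\neq0$, whose size $\ell$ is our unit of length. Let $\Theta=\int\theta\varphi$ in the steady state, and let $\varphi_t$ solve \eq{model} with $f=0$ and initial datum $\varphi$. For a function $F$ of the values $\varphi_i:=\varphi_t(x_i+z)$ we set
\[
\br{F}:=\int_0^\infty\! dt\int\! d^dz\,\av{F},\qquad \br{F}_0:=\int\! d^dz\,F|_{t=0}.
\]
The two quantities that we compare are
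\begin{equation}
K(L):=\av{\Theta^4}-3\av{\Theta^2}^2,\qquad
S(r):=\sup_{|x_1-x_2|\leq r}\br{(\varphi_1-\varphi_2)^4}.
\end{equation}
The first measures the distance from equilibrium above the pumping scale. The second is an inertial range structure function: it is built from the steady solution of the four point Hopf equation with a smooth source. We let $\kappa\downarrow0$ first, along any sequence on which $K$ and $S$ converge; such sequences exist, as shown below. We then define
\[
\sigma:=\liminf_{L\downarrow0}\frac{\ln K(L)}{\ln L},\qquad
\zeta_4:=\liminf_{r\downarrow0}\frac{\ln S(r)}{\ln r}.
\]
Finally, let $\beta>2$ be the degree of the quadrupolar zero mode of a pair \cite{ChFaKoLe95,FaFo05}, and put
\begin{equation}
2\beta=\gamma-d+\sqrt{(d-\gamma)^2+\frac{8d(d-1+\xi)}{d-1}},\qquad s:=\min\{3\gamma,2\beta\}.
\end{equation}

Our result is the following. \emph{For all $d\geq2$, $0<\xi<2$ and $\eps>0$, and all sufficiently small $L$,}
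\begin{equation}
L^s+L^{d-\gamma}S(L)\;\lesssim\;K(L)\;\lesssim\;\int_L^1\frac{dr}{r}\Big(\frac Lr\Big)^{s-\eps}r^{d-\gamma}S(r),
\label{main}
\end{equation}
\emph{with constants independent of $L$. Moreover $r^{2\gamma}\lesssim S(r)\lesssim r^\gamma$ for $r\leq1$. Consequently}
\begin{equation}
\sigma=\min\{3\gamma,\;2\beta,\;d-\gamma+\zeta_4\},\qquad \gamma\leq\zeta_4\leq2\gamma .
\label{exponent}
\end{equation}
\emph{With a constant that is also independent of $m$, one has}
\begin{equation}
K(L)\lesssim L^{\min\{s,d\}-\eps}.
\label{uniform}
\end{equation}
Equation \eq{exponent} follows from \eq{main} on inserting $S(r)\lesssim r^{\zeta_4-\eps}$. We first derive an exact formula for $K$. We then prove the two lower bounds in \eq{main}, and last the upper bounds.

For $\kappa>0$ the field $\varphi_t$ obeys the maximum principle. Its $L^2$ norm decreases, and is $O((\kappa t)^{-d/4})$ by Nash's inequality. If $F$ is affine in each of $\varphi_1,\dots,\varphi_n$, It\^o's formula gives the Hopf equation
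\begin{equation}
M_n\br F=-\br F_0,\qquad
M_n=\frac12\sum_{i,j}D(x_i-x_j):\dr_i\dr_j+\frac\kappa2\sum_i\dr_i^2 .
\label{hopf}
\end{equation}
If $F$ is only convex in each variable, the chain rule adds the terms $-\frac\kappa2F_{ii}|\dr\varphi_i|^2\leq0$ to its evolution, and \eq{hopf} holds with $\geq$. On translation invariant functions $D$ may be replaced by $-\Lambda$. In particular $M_2$ reduces to $\cL+\kappa\dr^2$, where $\cL:=\Lambda(h):\dr_h\dr_h$ and $h=x_1-x_2$.

On radial functions $\cL=r^{1-d}\dr_r\,r^{d-1}\Lambda_\parallel\dr_r$. Integrating the two point equation in time and radius therefore bounds the spherical mean of $\br{(\varphi_1-\varphi_2)^2}$ by a multiple of $\|\varphi\|_2^2|h|^\gamma$. Since $1-\cos k\cdot h$ is at most a constant times its mean over the directions of $h$, we recover the known bound (cf.\ \cite{DrGaPa25}) and, by the maximum principle, its fourth order consequence:
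\begin{equation}
\br{(\varphi_1-\varphi_2)^2}\lesssim|h|^\gamma,\qquad S(r)\lesssim r^\gamma\qquad(|h|,r\leq1/m).
\label{yaglom}
\end{equation}
These bounds are uniform in $\kappa$ and $m$. Minkowski's inequality gives $S(nr)\leq n^4S(r)$ for integer $n$. By H\"older's inequality, the brackets of quartic functions of increments used below are then locally bounded and equicontinuous in the $x_i$. They converge locally uniformly along a subsequence $\kappa\downarrow0$, and \eq{hopf} passes to the limit in the sense of distributions.

We now express $K$ through such a bracket. The steady pair correlation $\cC$ solves $-(\cL+\kappa\dr^2)\cC=\chi$. It is supported in $|h|\leq L$ and has radial derivative
\[
\cC'(r)=L^{1-d-\gamma}\,\psi'(r/L)/(\Lambda_\parallel(r)+\kappa).
\]
At $\kappa=0$ the profile $L^d\cC(L\,\cdot)$ tends, as $L\downarrow0$, to $\cC_*$ with $\cC_*'=r^{-\xi}\psi'$. Integration by parts gives
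\begin{equation}
\mu_a:=\int\cC_*|h|^a\,d^dh=\frac{a+d-\xi}{a+d}\int\psi\,|h|^{a-\xi}d^dh>0\qquad(a\geq0).
\label{mu}
\end{equation}

Write $D(x-y)=\sum_ju_j(x)\otimes u_j(y)$, where the $u_j$ are an orthonormal basis of the solenoidal fields in $H^{(d+\xi)/2}$. For a solenoidal field $u$ and a kernel $g$ put
\[
X_u=u(x_1)\cdot\dr_1+u(x_2)\cdot\dr_2,\qquad Q_t[g]=\iint g(x_1,x_2)\,\varphi_t(x_1)\varphi_t(x_2).
\]
With $X_j:=X_{u_j}$ and independent Brownian motions $b_j$,
\begin{equation}
dQ_t[g]=Q_t[M_2g]\,dt+\sum_jQ_t[X_jg]\,db_j .
\label{ito}
\end{equation}
The law of $v$ is invariant under time reversal. Hence, given $v$, the variable $\Theta$ is Gaussian with a variance distributed as $V=\int_0^\infty Q_t[\chi]\,dt$, and $K=3\,\mathrm{Var}\,V$. Taking $g=\cC(x_1-x_2)$ in \eq{ito} gives $V=Q_0[\cC]+\sum_j\int_0^\infty Q_t[X_j\cC]\,db_j$.

By incompressibility $X_j\cC$ has \emph{zero marginals}: its integral over either argument vanishes. For such kernels $\varphi_1\varphi_2$ may be replaced by $-\frac12(\varphi_1-\varphi_2)^2$. Let $h=x_1-x_2$ and $h'=x_3-x_4$, let $\bar x,\bar x'$ be the centres of the two pairs, and put $R=\bar x-\bar x'$. Then
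\begin{equation}
K=3\sum_j\int_0^\infty\!\av{Q_t[X_j\cC]^2}\,dt
=\frac34\int d^dR\,d^dh\,d^dh'\;U\;\dr\cC(h)\cdot\Gamma\,\dr\cC(h'),
\label{identity}
\end{equation}
where
\[
U=\br{(\varphi_1-\varphi_2)^2(\varphi_3-\varphi_4)^2},\qquad
\Gamma=\sum_j[u_j(x_1)-u_j(x_2)]\otimes[u_j(x_3)-u_j(x_4)].
\]
The last form of \eq{identity} holds at $\kappa=0$ by dominated convergence.

Let $\sA$ denote the mean over the directions of $h$ at fixed $\bar x$, and let $\sN=1-\sA$. Primes refer to the second pair. The flux of $u_j$ through a sphere is zero, so $\sA X_j\cC=0$. Thus \emph{only $\sN\sN'U$ contributes to} \eq{identity}. This is why there is no term $L^{2\gamma}$: the leading part of $U$, of order $|h|^\gamma|h'|^\gamma$, turns out to be isotropic.

The bound $K\gtrsim L^s$ needs only two particles. After Fourier transformation in $\bar x$, the inviscid operator $M_2$ becomes $\cL-\omega_k$, where
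\begin{equation}
\omega_k(h)=\tfrac14k\cdot[D(0)+D(h)]k\geq0,\qquad
(\cL-\omega_k)\cos\tfrac{k\cdot h}{2}=-\omega_k(0)\cos\tfrac{k\cdot h}{2}.
\label{fibre}
\end{equation}
We use the Friedrichs extension. It is the strong resolvent limit as $\kappa\downarrow0$, by monotone convergence of closable forms \cite{Si78}.

Suppose that $p(h)$ is bounded and even, and that $F=\cL p$ is bounded. The mean $\sA p$ is found by quadrature. The $L^2$ norm $\nu(r)$ of $\sN p$ over directions satisfies
\[
\cL^{(2)}\nu\geq-\|\sN F\|,\qquad
\cL^{(2)}:=r^{1-d}\dr_r\,r^{d-1}\Lambda_\parallel\dr_r-2d\,\Lambda_\perp/r^2 ,
\]
because $\sN p$ contains only harmonics of order at least two. Near the origin $r^a$ is a strict supersolution for $\gamma-d-\beta<a<\beta$. The maximum principle and interior estimates on annuli then give $p=p(0)+O(|h|^\gamma)$. If $F$ is H\"older continuous at the origin, they give
\begin{equation}
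p=p(0)+\frac{F(0)}{\gamma d}|h|^\gamma+o(|h|^\gamma),
\label{local}
\end{equation}
and this expansion may be differentiated once.

Apply this to the Fourier components $p_k$ of $p=(\lambda-M_2)^{-1}\varphi\otimes\varphi$. We obtain $p_k=p_k(0)-a_k|h|^\gamma+o(|h|^\gamma)$, with $a_k$ continuous in $k$ and $\gamma d\,a_0=\|\varphi\|_2^2-\lambda p_0(0)$. As $\lambda\downarrow0$, $\lambda p_0\to0$ in $L^2$ by the spectral theorem, while $p_0-p_0(0)=O(|h|^\gamma)$ uniformly. Hence $\lambda p_0(0)\to0$. We fix $\lambda$ so that $a_0>0$, and then $a_k\neq0$ for small $k$.

This already proves the lower bound on $S$. The inequalities of Jensen and Cauchy--Schwarz, followed by Fatou's lemma, give
\[
S(|h|)\geq8\lambda\int\frac{d^dk}{(2\pi)^d}\,\big|p_k(0)\cos\tfrac{k\cdot h}2-p_k(h)\big|^2\gtrsim|h|^{2\gamma}.
\]

For $K$ we retain the second Wiener chaos of $V$, in the expansion of \cite{LeRa02}. Duhamel's form of \eq{ito} and Jensen's inequality give, with $(\cdot,\cdot)$ the scalar product in $L^2(\mathbb{R}^{2d})$,
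\[
\av{Q_t[g]^2}\geq\sum_j\int_0^t\big(g,\,e^{(t-t')M_2}X_je^{t'M_2}\varphi\otimes\varphi\big)^2dt'.
\]
We insert this into \eq{identity} and apply Cauchy--Schwarz in $t'$ with the weight $e^{-\lambda t'}$. The result is
\begin{equation}
K\geq6\lambda\sum_{i,j}\int_0^\infty\big(X_i\cC,\,e^{\tau M_2}X_jp\big)^2d\tau .
\label{chaos}
\end{equation}
This survives the limit $\kappa\downarrow0$, since $e^{\tau M_2}X_i\cC$ converges strongly and $X_jp$, which is bounded by the energy of $p$, converges weakly.

In Fourier variables the double sum is an integral with positive weight over wave vectors $k,q$ and unit polarisations $e\perp k$, $e'\perp q$. Its integrand is $\int_0^\infty|I(\tau)|^2d\tau$, where
\begin{gather*}
I(\tau)=\int g\;e^{\tau(\cL-\omega_k)}\Psi\;d^dh,\qquad g=2\sin\tfrac{k\cdot h}2\;e\cdot\dr\cC,\\
\Psi=(e'\cdot k)\cos\tfrac{q\cdot h}2\;p_{k-q}+2\sin\tfrac{q\cdot h}2\;e'\cdot\dr p_{k-q}.
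\end{gather*}
By Fatou's lemma it suffices to show that $\liminf L^{-s}\int|I|^2d\tau>0$ on a set of $(k,q)$ of positive measure. We take $k,q$ small and $(\hat k,e)$ close to $(\hat q,e')$. The function $\Psi$ is bounded, even and independent of $L$. By \eq{local},
\begin{equation}
\Psi=\Psi(0)+O(|h|^\gamma),\qquad
\sN\Psi=-\gamma\,a_{k-q}(q\cdot\hat h)(e'\cdot\hat h)|h|^\gamma+o(|h|^\gamma).
\label{Psi}
\end{equation}

Short times $\tau$ produce the exponent $3\gamma$. Since $\sA g=0$ and $\mu_\gamma>0$, the ratio $I(0)/L^\gamma$ has a nonzero limit. The operator $\cL$ maps a smoothly truncated $|h|^\gamma$ to a bounded function, so $e^{\tau(\cL-\omega_k)}\Psi=\Psi(0)+O(|h|^\gamma+\tau)$. Also $\|g\|_1\lesssim1$, $\|\cL g\|_1\lesssim L^{-\gamma}$ and $\int\cL g=0$. It follows that $|dI/d\tau|\lesssim1$ for $\tau\leq L^\gamma$. Hence $|I|\gtrsim L^\gamma$ during a time of order $L^\gamma$, and $K\gtrsim L^{3\gamma}$.

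Times of order one produce the exponent $2\beta$. Assume $2\beta<3\gamma$, and put
\[
p'=(\lambda'-\cL+\omega_k)^{-1}\Psi,\qquad \tilde p=p'-p'(0)\cos\tfrac{k\cdot h}2 .
\]
Because $e\perp k$, $g$ is orthogonal to the cosine, so $\int|I|^2d\tau\geq2\lambda'|\int g\tilde p\,|^2$. We have $\tilde p=O(|h|^\gamma)$, and by \eq{fibre} and \eq{Psi} the function $\cL\tilde p$ is a constant plus $O(|h|^\gamma)$. Thus $y(r):=\sA[(\hat k\cdot\hat h)(e\cdot\hat h)\tilde p\,]$ satisfies $\cL^{(2)}y=O(r^\gamma)$. Variation of constants gives $y=y_*r^\beta+O(r^{2\gamma})$, uniformly for small $k$. In particular $y_*$ is continuous as $k\to0$ at fixed $\hat k$. Since $\beta<2\gamma$,
\[
\int g\,\tilde p=-(d+\beta)\,\mu_\beta\,|k|\,y_*L^\beta+o(L^\beta).
\]

It remains to choose $\lambda'$ so that $y_*\neq0$ at $k=0$, $(\hat k,e)=(\hat q,e')$. There $(\lambda'-\cL^{(2)})y$ equals the same quadrupole component of $\Psi$. By \eq{Psi}, after multiplication by a phase, this component has positive real part on an interval $(0,r_0)$. As $\lambda'\to\infty$, $\lambda'y$ converges to it in $L^2$. So $\mathrm{Re}\,y(r_1)>0$ for some $\lambda'$ and some $r_1<r_0$. By the maximum principle, $\mathrm{Re}\,y$ dominates on $(0,r_1)$ a positive multiple of the regular homogeneous solution, which behaves as $r^\beta$. Hence $y_*\neq0$, and $K\gtrsim L^s$ in all cases.

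The remaining bounds use the form of the inviscid $M_n$ when the pairs $(1,2)$ and $(3,4)$ are small. Take a length $\rho\leq1/m$ as unit, and suppose that all other distances are at least of order one. Let $y$ now collect $\bar x,\bar x'$ and the other positions, modulo translations. We call \emph{tangential} the vector fields $Z$ of the form $h^a\dr_{h^b}$, $h'^a\dr_{h'^b}$ or $\dr_y$. Substituting $\dr_{1,2}=\frac12\dr_{\bar x}\pm\dr_h$, and likewise for the second pair, gives
\begin{equation}
\rho^\gamma M_n=\cL_0+\cL_0'+W,\qquad \cL_0=\Lambda_0:\dr_h\dr_h,\qquad W=W_1+W_1'+W_2 .
\label{split}
\end{equation}
Here $W_1=(\Lambda-\Lambda_0):\dr_h\dr_h-\frac14\Lambda:\dr_{\bar x}\dr_{\bar x}$, with $\Lambda(h)$ rescaled, and $W_2$ has smooth coefficients. In $W_2$ every coefficient of $\dr_h$ is odd in $h$, and every coefficient of $\dr_{h'}$ is odd in $h'$. Therefore $W$ is a polynomial of degree two in tangential fields. Its coefficients and all their tangential derivatives are bounded, uniformly in $\rho$ and $m$. The same holds with a single small pair.

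A first consequence is a scale invariant form of \eq{yaglom}:
\begin{equation}
S(t\rho)\lesssim t^\gamma S(\rho)\qquad(t,\rho\leq1).
\label{decay}
\end{equation}
To prove it for small $t$, take three particles, put $y=\bar x-x_0$, and consider
\[
H(h,y)=\sum_\pm\br{(\varphi_1-\varphi_0)_\pm^2(\varphi_2-\varphi_0)_\pm^2}\big/S(\rho).
\]
This function is locally bounded. The integrand is convex in each variable, and $\rho^{4+\gamma}\lesssim S(\rho)$, so $(\cL_0+W)H$ is bounded below.

Let $\varrho_t$ be a smooth radial probability density, obtained by scaling, that is positive exactly on $t/2<|h|<t$. For $t'\ll t$ let $G\geq0$ be the radial solution of $\cL_0G=\varrho_t-\varrho_{t'}$ that vanishes for $|h|\geq t$. Both $G$ and its tangential derivatives are $O(|h|^{\gamma-d})$, so their $L^1$ norms are $O(t^\gamma)$. We test the inequality against $G(h)\eta(y)$, where $\eta$ is a smooth probability density of compact support away from $y=0$. Letting $t'\downarrow0$ yields
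\[
\iint\eta(y)\varrho_t(h)\,[H(0,y)-H(h,y)]\lesssim t^\gamma .
\]
Replacing $H(0,y)$ by the mean of $H(0,y\pm h/2)$ costs $O(t^2)$. The square bracket then becomes
\[
\frac1{2S(\rho)}\sum_\pm\br{\big((\varphi_1-\varphi_0)_\pm^2-(\varphi_2-\varphi_0)_\pm^2\big)^2}
\;\geq\;\frac{\br{(\varphi_1-\varphi_2)^4}}{16\,S(\rho)} .
\]
This is \eq{decay} on average over an annulus. An increment over a distance at most $t/8$ is a difference of two increments with separations in the annulus. Averaging Minkowski's inequality over such decompositions gives \eq{decay}.

We can now prove $K\gtrsim L^{d-\gamma}S(L)$, that is, that the amplitude of this term cannot vanish. The argument is an infinitesimal version of the irreducibility of representations of diffeomorphism groups \cite{VeGeGr75}. On symmetric integrable kernels with compact support and zero marginals, define the non-negative form
\[
B(g,g')=\frac14\int g(x_1,x_2)\,g'(x_3,x_4)\,U .
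\]
Thus $B(g,g)$ is the integral of $\av{Q_t[g]^2}$ over time and over the translates of $g$.

Suppose that $K(L)/(L^{d-\gamma}S(L))\to0$ along a sequence $L\downarrow0$. By \eq{decay} and H\"older's inequality, the functions $U(L\,\cdot)/S(L)$ are equicontinuous. Along a subsequence they converge locally uniformly to some $U_*$, with form $B_*$ and structure function $S_*$, and $S_*(1)=1$. Call $g$ \emph{null} if $B_*(g,g)=0$, or equivalently if $B_*(g,\cdot)=0$. Let $u\in C_c^\infty$ be solenoidal. We need two facts.

First, \emph{$X_u\cC_*$ is null.} Put $u_L=u(\cdot/L)$. Comparing Fourier transforms shows that the covariance $\int d^dz\,u_L(x-z)\otimes u_L(y-z)$ is at most a constant times $L^{d-\xi}D(x-y)$ as a quadratic form. By \eq{identity}, $B(X_{u_L}\cC,X_{u_L}\cC)\lesssim L^{d-\xi}K$. We divide by $L^{2d-2}S(L)$ and pass to the limit.

Second, \emph{if $g\in W^{2,1}$ is null, so is $X_ug$.} Choose a point $x_*$ outside the support of $u$. On translation invariant functions, $M_4$ is unchanged if each $u_j$ is replaced by $\tilde u_j=u_j-u_j(x_*)$, as in the quasi-Lagrangian description \cite{BeGaKu98}. Let $\tilde M_2$ be the corresponding two point operator; it preserves zero marginals. For $\kappa>0$ we test \eq{hopf}, with $F=\varphi_1\varphi_2\varphi_3\varphi_4$, against $g\otimes g$. The source contributes minus the integral of a square, so
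\[
2B(g,\tilde M_2g)+\sum_jB(X_{\tilde u_j}g,X_{\tilde u_j}g)\leq0 .
\]
Expanding $u$ in the basis $u_j$ and using Cauchy--Schwarz, we obtain, also at $\kappa=0$,
\[
B(X_ug,X_ug)\leq2\|u\|^2_{H^{(d+\xi)/2}}\,B(g,g)^{1/2}\,B(\tilde M_2g,\tilde M_2g)^{1/2}.
\]
Now dilate $u$, $g$ and $x_*$ by $L$. The squared norm of $u$ is $O(L^{-\xi})$, the operator $\tilde M_2$ brings a factor $L^{\xi-2}$, and each $X_u$ brings $L^{-1}$. The powers cancel, and the limit is $B_*(X_ug,X_ug)\lesssim B_*(g,g)^{1/2}=0$.

We use these facts to produce many null kernels. Since $\dr^2\psi(0)<0$, the Hessian of $\cC_*$ is nonzero on a punctured ball $0<|h|<r_0$. Let $x_1^\circ-x_2^\circ$ lie in this ball. Choose $u,u'$ supported in disjoint balls around $x_1^\circ,x_2^\circ$, vanishing at the centres and with invertible gradients there. The kernel $g=X_{u'}X_u\cC_*$ is smooth and null; note that $X_u\cC_*\in W^{2,1}$, as its second derivatives are $O(|h|^{-\xi})$. On the product of the two balls,
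\[
g=-u(x_1)\cdot\dr\dr\cC_*\,u'(x_2),\qquad\text{so that}\qquad\dr_1\otimes\dr_2\,g(x_1^\circ,x_2^\circ)\neq0 .
\]

Any smooth solenoidal field agrees on one of the balls with a compactly supported solenoidal field vanishing on the other. We may therefore act on either argument of $g$ separately with $Y_k=e^{ik\cdot x}(Ak)\cdot\dr$, for any antisymmetric matrix $A$, and the result is again null. A direct calculation gives
\begin{equation}
Y_{k-l}Y_l+Y_{k+l}Y_{-l}=-2\,(n\cdot\dr)\,e^{ik\cdot x}\,(n\cdot\dr),\qquad n=Al,
\end{equation}
and $n$ is arbitrary because $d\geq2$.

Fix any admissible kernel $g'$ and let $F(x_1,x_2)=\int U_*\,g'(x_3,x_4)$. This function is continuous and symmetric, vanishes on the diagonal and is orthogonal to all null kernels. Integration by parts over the product of the two balls gives
\[
\iint e^{ik\cdot x_1+ik'\cdot x_2}\,\big[(n\cdot\dr_1)(n'\cdot\dr_2)F\big]\big[(n\cdot\dr_1)(n'\cdot\dr_2)g\big]=0
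\]
for all $k,k',n,n'$. The product of the square brackets therefore vanishes as a distribution. For $(n,n')$ in an open set the second factor is nonzero near $(x_1^\circ,x_2^\circ)$. Hence $\dr_1\otimes\dr_2F=0$ throughout $0<|x_1-x_2|<r_0$.

Integrate this relation with $x_1$ and $x_2$ running along two short parallel segments, and let the segments merge. This gives $F(x_1,x_2)=0$ for $|x_1-x_2|<r_0$. Letting $g'$ approach $(\delta_{x_1}-\delta_{x_2})^{\otimes2}$ gives $S_*(r_0/2)=0$. Minkowski's inequality then forces $S_*(1)=0$, a contradiction. The lower bound in \eq{main} is proved.

The upper bound rests on a fusion rule for the doubly anisotropic part of $U$. Fusion of two distant pairs was analysed formally in \cite{ChFaKoLe95,LvPr96,FaFo05}; we need an estimate whose constant is controlled by $S$. Let $\rho=\min\{|R|,1/m\}$. Place reference points $x_5,x_6$ on opposite sides of $\bar x$ at distance $\rho/4$, and $x_7,x_8$ likewise around $\bar x'$. Let $w$ be the symmetrisation, under $1\leftrightarrow2$ and $3\leftrightarrow4$, of
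\[
\br{\textstyle\prod_{i=1}^4(\varphi_i-\varphi_{i+4})} .
\]
In units of $\rho$ it solves $(\cL_0+\cL_0'+W)w=-\Phi$. The source $\Phi$ is smooth, and is $O(\rho^{4+\gamma})$ with all its derivatives. Near our configuration it vanishes when $\rho$ exceeds a constant $\rho_0$ fixed by the support of $\varphi$.

Let $w_*$ be the supremum of $|w|$ on a small fixed neighbourhood of the configuration with $h=h'=0$, plus $\rho^{4+\gamma}$ if $\rho\leq\rho_0$. H\"older's inequality gives $w_*\lesssim S(\rho)$. We claim that, uniformly in $R$ and $m$,
\begin{equation}
|\sN\sN'U|\lesssim w_*\big(|h||h'|/\rho^2\big)^{(s-\eps)/2}\qquad\text{for }|h|,|h'|\leq c_0\rho ,
\label{fusion}
\end{equation}
where $c_0>0$ is a constant. In the proof we set $\rho=w_*=1$, and allow the neighbourhood to shrink finitely many times.

We begin with tangential regularity, in the spirit of \cite{Me93}. The operator is in divergence form. For small $h,h'$ its energy density is comparable to
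\begin{equation}
|h|^\xi|\dr_hw|^2+|h'|^\xi|\dr_{h'}w|^2+|\dr_yw|^2 .
\label{form}
\end{equation}
Indeed, the mixed coefficients carry a factor $h$ or $h'$, and the $y$ block at $h=h'=0$ is the covariance of the velocity differences of six distinct points. That covariance is nondegenerate, also in the limits $m\rho\to0$ and $R\to\infty$.

A cutoff removing $|h|<t$ has energy $O(t^{d-\gamma})\to0$. By Caccioppoli's inequality the bounded function $w$ therefore has finite local energy, and is a weak solution across the collisions. Differentiating the coefficients along the flow of a tangential field gives forms bounded by \eq{form}, and $|Zw|^2$ is also bounded by \eq{form}. Iterated difference quotients thus bound $Z^\alpha w$ in $L^2$ for every product $Z^\alpha$ of tangential fields. On a dyadic cell in $(|h|,|h'|)$ the tangential fields span all rescaled derivatives, so Sobolev's embedding gives
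\begin{equation}
|Z^\alpha w|\lesssim(|h||h'|)^{-d/2}\qquad\text{for all }\alpha .
\label{tame}
\end{equation}

We write $F\prec\Omega$ if $|Z^\alpha F|\lesssim\Omega\,(|h||h'|)^{-\eps}$ for all $\alpha$ and all $\eps>0$. The power in \eq{tame} does not depend on $\alpha$. For any function obeying such bounds, interpolation on dyadic cells therefore turns a power bound $\Omega$, pointwise or in $L^2$ over directions, into $F\prec\Omega$. In particular $w\prec1$.

Next comes a comparison principle. Let $\fE=h\cdot\dr_h$, and let $\sP$ be one of the operators $1$, $\fE\sA$, $\sN$. Associate with them the pairs
\[
(a_+,a_-)=(0,\gamma-d),\qquad(\gamma,\gamma-d),\qquad(\beta,\gamma-d-\beta),
\]
respectively, and do the same for $\sP'$. Let $\Omega=|h|^a|h'|^{a'}$ with $0\leq a\leq a_+$ and $0\leq a'\leq a_+'$. \emph{If $F\prec1$ is even in $h$ and in $h'$, then}
\begin{equation}
\sP\sP'F,\ \ \sP\sP'(\cL_0+\cL_0')F\ \prec\ \Omega\,(|h|^{-\gamma}+|h'|^{-\gamma})
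\quad\Longrightarrow\quad\sP\sP'F\prec\Omega .
\label{barrier}
\end{equation}
To see this, note that with $\Delta_{\rm sph}$ the spherical Laplacian,
\[
\cL_0=|h|^{-\gamma}\Big[\fE(\fE+d-\gamma)+\frac{d-1+\xi}{d-1}\Delta_{\rm sph}\Big],\qquad
\fE\sA\,\cL_0=|h|^{-\gamma}(\fE-\gamma)(\fE+d-\gamma)\,\fE\sA .
\]
Multiply $\sP\sP'F$ by radial cutoffs in $h$ and $h'$. The commutators obey the assumed bound. At fixed $y$, the $L^2$ norm $\nu(|h|,|h'|)$ of the product over both directions satisfies
\[
(\mathcal{R}+\mathcal{R}')\nu\gtrsim-\Omega\,(|h|^{-\gamma}+|h'|^{-\gamma})(|h||h'|)^{-\eps},\qquad
\mathcal{R}:=|h|^{-\gamma}(\fE-a_+)(\fE-a_-).
\]
A large multiple of $\Omega\,(|h||h'|)^{-\eps}$ is a supersolution of this inequality. It remains one after adding an arbitrarily small multiple of $(|h||h'|)^{-2\eps}$, which dominates $\nu$ near the axes. The maximum principle and interpolation give \eq{barrier}.

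We apply \eq{barrier} three times. First take $\sP\in\{\fE\sA,\sN\}$, $\sP'=1$ and $\Omega=|h|^\gamma$. The hypothesis holds since $w\prec1$ and $Ww+\Phi\prec1$. Integrating $\fE\sA w$ radially gives $w-w|_{h=0}\prec|h|^\gamma$, and likewise $w-w|_{h'=0}\prec|h'|^\gamma$. Subtract these two relations, apply a tangential derivative in $h'$, and evaluate at $|h|=|h'|$. Radial integration then gives
\[
w|_{h=0}-w_0\prec|h'|^\gamma,\qquad w-w_0\prec|h|^\gamma+|h'|^\gamma ,
\]
where $w_0(y)=w|_{h=h'=0}$ is smooth.

Second, take $\sP\in\{\fE\sA,\sN\}$, $\sP'\in\{\fE'\sA',\sN'\}$ and $\Omega=(|h||h'|)^\gamma$. The operator $\sP\sP'$ annihilates $W_1w_0$ and $W_1'w_0$, each of which is independent of one separation. The function $W_2w_0+\Phi$ is smooth and even, so its image is $\prec|h|^2|h'|^2$. Finally $W(w-w_0)\prec|h|^\gamma+|h'|^\gamma$. Thus \eq{barrier} applies, and
\begin{equation}
w-w|_{h=0}-w|_{h'=0}+w_0\prec(|h||h'|)^\gamma .
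\label{second}
\end{equation}

Before the third step we remove the one-body terms. Put $\sO F(x_1,x_2)=\frac12[F(x_1,x_1)+F(x_2,x_2)]$ and $\sQ=1-\sO$. The operator $\sQ$ annihilates constants and $\varphi_1+\varphi_2$, and maps $\varphi_1\varphi_2$ to $-\frac12(\varphi_1-\varphi_2)^2$. Hence $\sQ\sQ'w=U/4$. By Taylor's formula, $\sO F-F|_{h=0}$ is bounded by $|h|^2$ times second derivatives of $F|_{h=0}$ in $y$. The first two steps therefore give $U\prec(|h||h'|)^\gamma$.

Now apply $M_8$ to $w=\sQ\sQ'w+\sO\sQ'w+\sQ\sO'w+\sO\sO'w$. On a function independent of one particle, $M_8$ acts as $M_7$. We obtain
\begin{equation}
\tfrac14M_8U=-\tfrac12[\cJ(x_1)+\cJ(x_2)]-\tfrac12[\cJ'(x_3)+\cJ'(x_4)]+\text{smooth},
\label{onebody}
\end{equation}
where $\cJ=M_7(\sQ'w|_{x_1=x_2})$ depends on a single point of the first pair and on $x_3,\dots,x_8$. The function $\cJ'$ is defined symmetrically. Since $\sQ'w|_{h=0}\prec|h'|^\gamma$, we have $\cJ\prec1$, and similarly $\cJ'\prec1$.

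Act on \eq{onebody} with $\sN'$. The left side is $\prec|h|^\gamma+|h'|^\gamma$. By Taylor's formula, the right side is $-\sN'\cJ(\bar x)$ up to terms $\prec|h|^2+|h'|^2$. As $\cJ(\bar x)$ does not depend on $h$, we may set $|h|=|h'|$ and conclude that $\sN'\cJ\prec|h'|^\gamma$. Using Taylor's formula once more, and symmetry,
\[
\sN\sN'M_8U\prec|h|^2|h'|^\gamma+|h|^\gamma|h'|^2 .
\]
Together with $WU\prec(|h||h'|)^\gamma$, this shows that $\sN\sN'(\cL_0+\cL_0')U\prec(|h||h'|)^\gamma$.

The third application has $F=U$, $\sP=\sN$, $\sP'=\sN'$ and $\Omega=(|h||h'|)^{s/2}$. It is allowed because $s/2\leq\beta$, and because $s\leq3\gamma$ implies
\[
\Omega\,(|h|^{-\gamma}+|h'|^{-\gamma})\geq2(|h||h'|)^{(s-\gamma)/2}\geq(|h||h'|)^\gamma .
\]
This proves \eq{fusion}.

We insert \eq{fusion} into \eq{identity}. In the region $|R|\leq L/c_0$ we use instead $U\leq S(L)$, $|\Gamma|\lesssim L^\xi$ and $\int|\dr\cC|\lesssim1/L$. This region contributes $O(L^{d-\gamma}S(L))$. Elsewhere we use $\int|h||\dr\cC|\lesssim1$ and
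\[
|\Gamma|\lesssim|h||h'|\,\rho^{-\gamma}(\rho/|R|)^{d+2}.
\]
Hence
\begin{equation}
K\lesssim L^{d-\gamma}S(L)+\int_{|R|>L/c_0}d^dR\;\rho^{-\gamma}\Big(\frac{\rho}{|R|}\Big)^{d+2}w_*\Big(\frac L\rho\Big)^{s-\eps}.
\label{sum}
\end{equation}
At fixed $m$ the region $|R|\geq1$ contributes $O(L^{s-\eps})$, and $w_*\lesssim S(\rho)$ completes the proof of \eq{main}.

For \eq{uniform} we need bounds on $w_*$ that do not depend on $m$. If $\rho\leq\rho_0$, \eq{yaglom} gives $w_*\lesssim\rho^\gamma$. If $\rho>\rho_0$ the source vanishes. The inequality $\|F\|^2_{2d/(d-\gamma)}\lesssim\int|h|^\xi|\dr F|^2$ on $\mathbb{R}^d$ \cite{CaKoNi84} is equivalent to a heat kernel bound $O(t^{-d/\gamma})$ \cite{SC02}. Such bounds multiply, so the product form \eq{form} also satisfies a Sobolev inequality. Moser's iteration \cite{SC02} then bounds $w_*$ by the mean of $|w|$ over a slightly larger neighbourhood.

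When this mean is bounded by integrating over all $R$, the spatial integrals over the two groups of particles factorise. One factor is at most $4\|\varphi\|_2^2$, and the other is controlled by \eq{yaglom}. So $w_*\lesssim\rho^{\gamma-d}$. These two bounds in \eq{sum} give \eq{uniform}, and the proof is complete.

Since $\mathrm{Var}\,V\to0$, the variable $\Theta$ tends in law to a Gaussian of variance $\mu_0\|\varphi\|_2^2$, as in thermal equilibrium. The bounds $\gamma\leq\zeta_4\leq2\gamma$ suffice to show that each of the three rates in \eq{exponent} occurs:
\begin{equation}
\sigma=
\begin{cases}
\xi+\zeta_4, & d=2,\ \xi\leq1,\\
3\gamma, & 3\gamma\leq\min\{d,4\},\\
\min\{3\gamma,2\beta\}, & d\geq5 .
\end{cases}
\label{cases}
\end{equation}
The first line uses $\xi+\zeta_4\leq2+\gamma\leq\min\{3\gamma,4\}$. The last uses $s\leq5$, which holds because $\beta<5/2$ whenever $\gamma\geq5/3$. There $2\beta$ is the smaller entry at small $\xi$. If $2\gamma<d$, then $\min\{s,d\}>2\gamma$. Thus \eq{uniform} excludes the law $K\propto L^{2\gamma}$ of \cite{FaFo05} (Eq.~(16) of the arXiv version), even when the integral scale of the velocity is sent to infinity first.

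The third entry in \eq{exponent} has a direct interpretation. By the duality of \cite{BeGaKu98}, an inertial range zero mode of degree $\zeta_4$ has a decaying partner of degree $\zeta_{4,-}=\gamma-3d-\zeta_4$. A tail $\cC(0)^2(x/L)^{\zeta_{4,-}}$ in the four point function contributes $L^{-2d-\zeta_{4,-}}=L^{d-\gamma+\zeta_4}$ to $K$. The Gaussian pumping needs no fourth cumulant of its own, because eddies of size $L$ supply one through \eq{identity}. If $S(r)\asymp r^{\zeta_4}$ and $d-\gamma+\zeta_4<s$, then \eq{main} gives $K\asymp L^{d-\gamma+\zeta_4}$ with no loss in the exponent.

We have not computed $\zeta_4$. Its identification with the degree of the irreducible zero mode, and the expansion $\zeta_4=4-2\xi(d+4)/(d+2)+O(\xi^2)$, come from the analysis of \cite{GaKu95,BeGaKu98} and play no part in the proof. With that input, \eq{exponent} gives $\sigma=4-2\xi+O(\xi^2)$ in two dimensions. This agrees with the first order correction $(d+6)/(d+2)$ to $\zeta_{4,-}$ found in \cite{MaMG09}. For $d\geq3$ and small $\xi$ it gives $\sigma=2\beta=4+4\xi/[(d-1)(d+2)]+O(\xi^2)$.

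Our statements concern the coarse-grained cumulant; we have not determined the pointwise shape of the four point function. The lower bounds hold at any fixed value of $m\ell$, with constants that may depend on it. The identity \eq{identity} uses the time decorrelation of the velocity, so the result does not apply to the Navier--Stokes flow of \cite{CeSe05}. At $\gamma=2/3$ the Kraichnan model has $\sigma=2$, whereas those simulations found a value close to $4/3$. Whether the difference is due to time correlations or to the finite range of scales remains open.

\end{document}
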